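\documentclass[twoside]{amsart}

\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\w}{\textnormal{w}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Meromorphic Extendibility and Partial Indices]{Meromorphic Extendibility and Partial Indices of Holomorphic Perturbations}
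\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a bounded measurable $n\times n$ matrix function on the unit circle. Let $\mu_j\leq\infty$ be the least $m$ such that $yF$ extends holomorphically to the disk for $j$ independent polynomial rows $y$ of degree at most $m$. Then integers $\kappa_1\geq\cdots\geq\kappa_n$ are the partial indices of $F+H$ for some bounded holomorphic $H$ if and only if $\kappa_j\geq-\mu_j$ for all $j$. More generally, we determine all holomorphic vector bundles on a compact Riemann surface that have a transition function of the form $F+H$. The case $n=1$ contains the winding number criterion of Raghupathi and Yattselev.
\end{abstract}

\maketitle

\section{Main Results}

Let $D$ be a plane domain or a bordered Riemann surface whose boundary $T$ is a finite union of disjoint Jordan curves, oriented as the boundary of $D$. We write $\w_T(f)$ for the total winding number of a zero-free $f\in C(T)$, and $\A=\A(D)$ for the continuous functions on $\overline D$ that are holomorphic in $D$. If $f$ extends meromorphically through $D$ with $m$ poles, the argument principle gives $\w_T(f+h)\geq-m$ whenever $h\in\A$ and $f+h$ has no zeros on $T$.

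Globevnik proved the converse for $m=0$, first on the unit disk $\D$ \cite{G05} (see also \cite{Kh05}) and then on finitely connected plane domains \cite{G04}. For $m>0$, and on Riemann surfaces, he obtained a converse by testing with all the functions $pf+h$, $p,h\in\A$, and asked whether $p\equiv1$ is enough \cite{G06,G08,G09}. The result closest to ours answers this on the unit circle $\T$ under a smoothness assumption.

\begin{theorem}[Raghupathi and Yattselev \cite{RY}]
\label{thm:RY}
Suppose that $f$ is H\"older continuous on $\T$ with an exponent greater than $1/2$. If $\w_\T(f+h)\geq-m$ for all $h\in\A$ for which $f+h$ is zero-free on $\T$, then $f$ has a meromorphic extension through $\D$ with at most $m$ poles, and conversely.
\end{theorem}

The winding number is the only invariant of a scalar Riemann--Hilbert problem on $\T$. A matrix problem has $n$ invariants, its partial indices, and on a surface of positive genus the invariant is a holomorphic vector bundle. Thus Theorem~\ref{thm:RY} belongs to a larger question: \emph{which values do these invariants take on the functions $F+H$, when $F$ is fixed and $H$ is holomorphic?} We answer it for all bounded measurable $F$.

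Call $\Phi\in M_n(L^\infty(\T))$ \emph{Fredholm} if the Toeplitz operator with symbol $\Phi$ is Fredholm on $(H^2)^n$. By a theorem of Simonenko (see \cite{LS}), in this case
\begin{equation}
\label{eq:WH}
\Phi=\Phi_-\diag(z^{\kappa_1},\ldots,z^{\kappa_n})\Phi_+,\qquad \Phi_+^{\pm1}\in M_n(H^2),\quad \Phi_-^{\pm1}\in M_n(\overline{H^2}).
\end{equation}
The \emph{partial indices} $\kappa_1\geq\cdots\geq\kappa_n$ are determined by $\Phi$, and their sum is minus the index of the Toeplitz operator. A continuous $\Phi$ is Fredholm exactly when it is invertible at every point. In that case $\sum\kappa_j=\w_\T(\det\Phi)$, and $\Phi_\pm^{\pm1}$ lie in $L^p$ for all $p<\infty$.

Given $F\in M_n(L^\infty(\T))$ and $1\leq j\leq n$, let $\mu_j(F)$ be the least $m$ for which there are $j$ rows $y$ of polynomials of degree at most $m$, linearly independent over $\C(z)$, such that the entries of $yF$ are in $H^\infty$. If there is no such $m$, put $\mu_j(F)=\infty$.

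\begin{theorem}
\label{thm:circle}
Let $F\in M_n(L^\infty(\T))$ and let $\kappa_1\geq\cdots\geq\kappa_n$ be integers. There exists $H\in M_n(H^\infty)$ such that $F+H$ is Fredholm with partial indices $\kappa_1,\ldots,\kappa_n$ if and only if
\begin{equation}
\label{eq:ineq}
\kappa_j\geq-\mu_j(F),\qquad j=1,\ldots,n.
\end{equation}
If $F$ is continuous, $H$ can be taken to be a matrix polynomial.
\end{theorem}

For $n=1$, the number $\mu_1(f)$ counts the poles of the meromorphic extension of $f$, and it is infinite if there is no extension with finitely many poles. So Theorem~\ref{thm:RY} holds for every continuous $f$. It even holds for every bounded $f$, with $h\in H^\infty$, if the winding number is read as minus the Toeplitz index.

For $n>1$ the theorem detects more than the determinant does. Suppose that $pf_1+qf_2\notin H^\infty$ for every non-zero pair of polynomials $p,q$. For $F=\left(\begin{smallmatrix}f_1&f_2\\0&0\end{smallmatrix}\right)$, the pairs that occur are those with $\kappa_1\geq0$. For the transposed matrix, all pairs occur.

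The partial indices of the \emph{unitary-valued} functions $F+H$ were studied by Dym and Gohberg \cite{DG} and by Alexeev and Peller \cite{AP}. In that problem the negative indices are determined by $F$. For rational $F$, the $\mu_j$ are the Kronecker indices of systems theory. Martin and Hermann \cite{MH} interpreted them through a vector bundle, which is the model for the bundle $Q_F$ below.

We turn to the general setting. From now on $X$ is a compact Riemann surface of genus $g$, and $D\subset X$ is a domain bounded by a non-empty finite union $T$ of disjoint real-analytic Jordan curves. We assume that $T$ is also the boundary of $D':=X\setminus\overline D$. Every finite bordered Riemann surface arises in this way. Near each curve we fix a coordinate $z$ in which the curve is $\T$ and $D$ lies on the side $|z|<1$. Vector bundles are holomorphic and are identified with their sheaves of sections. A morphism of bundles need not have constant rank.

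Call $\Phi\in M_n(L^\infty(T))$ Fredholm if its restriction to each curve is Fredholm, and let $\w_T(\Phi)$ be the sum of the partial indices over all the curves. Let $E_\Phi$ be the sheaf of pairs $(x_+,x_-)$ of $\C^n$-valued functions, holomorphic on the parts of an open set that lie in $D$ and in $D'$ respectively, which are locally of class $H^2$ up to $T$ and satisfy $x_-=\Phi x_+$ a.e.\ on $T$. This is a vector bundle of rank $n$ and degree $-\w_T(\Phi)$, see (C) below. On the Riemann sphere, \eqref{eq:WH} gives $E_\Phi\cong\bigoplus\Oo(-\kappa_j)$.

Denote by $\Ra$ the ring of meromorphic functions on $X$ with no poles in $\overline D$. It is a principal ideal domain, so the module of \emph{relations}
\[
\Rel(F):=\left\{y\in\Ra^{1\times n}:~yF\in H^\infty(D)^{1\times n}\right\}
\]
of $F\in M_n(L^\infty(T))$ is free of some rank $\rho\leq n$. Let $Y$ be a $\rho\times n$ matrix whose rows are a basis of it. By Lemma~\ref{lem:nec}, $Y$ has rank $\rho$ at every point of $T$. Hence there is a bundle $Q_F$ of rank $\rho$ whose sheaf of sections is $\Oo^\rho$ near $\overline D$ and $Y\Oo^n$ near $\overline{D'}$. Multiplication by $Y$ is a morphism $\iota:\Oo^n\to Q_F$. It is onto except at finitely many points of $D$.

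\begin{theorem}
\label{thm:main}
Let $F\in M_n(L^\infty(T))$ and let $E$ be a vector bundle of rank $n$ on $X$. The following are equivalent.
\begin{itemize}
\item[(i)] There is $H\in M_n(H^\infty(D))$ such that $F+H$ is Fredholm and $E_{F+H}\cong E$.
\item[(ii)] There is a morphism $\beta:E\to Q_F$ that is onto at every point outside $D$ and satisfies $\beta(E)+\iota(\Oo^n)=Q_F$.
\end{itemize}
If $F$ is continuous, $H$ can be chosen in any prescribed dense subspace of $M_n(\A)$. In particular, if $F$ has no non-zero relation, then every vector bundle of rank $n$ on $X$ is of the form $E_{F+H}$.
\end{theorem}

We say that $F$ extends meromorphically through $D$ if $dF\in M_n(H^\infty(D))$ for some non-zero $d\in\Ra$. Its poles are counted in the sense of McMillan, that is, as the zeros in $D$ of the determinant of the denominator in a coprime factorization. Let $m(F)$ be their number, and put $m(F)=\infty$ if $F$ does not extend.

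\begin{corollary}
\label{cor:wind}
The numbers $\w_T(F+H)$, where $H\in M_n(H^\infty(D))$ and $F+H$ is Fredholm, are exactly the integers greater than or equal to $-m(F)$. If $F$ is continuous, the same is true of the numbers $\w_T(\det(F+H))$, where $H\in M_n(\A)$ and the determinant is zero-free on $T$.
\end{corollary}

The necessity of (ii) is elementary. For the sufficiency, note that $FG+H$ and $F+HG^{-1}$ define isomorphic bundles if $G\in GL_n(\A)$. The next proposition allows us to drop the invertibility of $G$, at the cost of a small error. For $n=1$ it says that Globevnik's multiplier $p$ can be replaced by an exponential in every open condition.

\begin{proposition}
\label{prop:approx}
Let $f\in C(T)^n$. The uniform closure of $\{e^vf+h:~v\in\A,~h\in\A^n\}$ contains $\phi f$ for every $\phi\in\A$. Consequently, for $F\in M_n(C(T))$ the set $\{FG+H:~G\in GL_n(\A),~H\in M_n(\A)\}$ is dense in the linear space
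\[
\La(F):=\overline{F\,M_n(\A)+M_n(\A)}.
\]
\end{proposition}

It then remains to construct a matrix in $\La(F)$ that defines $E$, and to correct the error. Correction is needed because the isomorphism class of $E_\Phi$ is in general unstable under perturbations of $\Phi$. Bounded $F$ are reduced to continuous ones by a theorem of Wolff. Theorem~\ref{thm:RY} is not used.

\section{Proofs}

We begin with three groups of standard facts.

\smallskip
(A) If $U\subset X$ is open and non-empty, every line bundle of large enough degree has a section with all its zeros in $U$. Indeed, the Abel--Jacobi image of $U^g$ has interior points, and the $k$-fold sums of a non-empty open set cover the Jacobian when $k$ is large. Taking $U=D'$, we get for each $p\in\overline D$ a function $\delta_p\in\Ra$ whose only zero in $\overline D$ is a simple zero at $p$. Every non-zero element of $\Ra$ is a unit times a product of such functions, and each $\delta_p\Ra$ is a maximal ideal. So $\Ra$ is a principal ideal domain.

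Every bundle has a \emph{frame}, by which we mean a system of meromorphic sections that are holomorphic and form a basis at each point of $\overline D$. To get one, start with generically independent meromorphic sections that are holomorphic on $\overline D$. If they are dependent at $p$, replace one of them by a suitable linear combination divided by $\delta_p$, and repeat. We fix a frame $\omega$ of the canonical bundle $\Omega$.

\smallskip
(B) The ring $\Ra$ is dense in $\A$, the meromorphic functions without poles on $T$ are dense in $C(T)$, and the maximal ideals of $\A$ correspond to the points of $\overline D$. The measures on $T$ that annihilate $\A$ are the boundary values of holomorphic forms of class $H^1$ in $D$, that is, the measures $K\omega$ with $K\in H^1(D)$. The analogous statement in terms of forms holds for $D'$. See \cite{Bi,Ro}. Functions of class $H^1$ on the two sides of an arc of $T$ that have equal boundary values continue each other holomorphically.

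\smallskip
(C) By \eqref{eq:WH} and the last remark, the sections of $E_\Phi$ near $T$ are the pairs $(\Phi_+^{-1}\xi,\Phi_-\diag(z^{\kappa_j})\xi)$ with $\xi$ holomorphic. So $E_\Phi$ is locally free of degree $-\w_T(\Phi)$. Fredholm functions form an open set on which $\w_T$ is locally constant. If $G\in GL_n(H^\infty(D))$, then $G^{\pm1}$ have entries in $H^\infty+C$ on each curve. Hence $\Phi G$ is Fredholm together with $\Phi$, and clearly $E_{\Phi G}\cong E_\Phi$.

Suppose that $\Phi$ is continuous and invertible. Then every pair of class $H^q$, $q>1$, with $x_-=\Phi x_+$ is a section. A frame $\sigma=(\sigma_+,\sigma_-)$ of $E_\Phi$, written as a matrix, satisfies $\sigma_+^{\pm1}\in M_n(H^p(D))$ for all $p<\infty$. For $1<p<\infty$, the operator
\[
H^p(D)^n\oplus H^p(D')^n\to L^p(T)^n,\qquad (x_+,x_-)\mapsto\Phi x_+-x_-,
\]
is Fredholm. Indeed, its kernel is $\mathrm H^0(X,E_\Phi)$. By the classical case of the circle, $\Phi x_+-x_-=u$ is solvable near $T$ for $u$ in a subspace of finite codimension. The obstruction to making such a solution global lies in the finite-dimensional space $\mathrm H^1(X,E_\Phi)$.

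\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $x$ be the class of $f$ in $\X:=C(T)^n/\A^n$, and let $\Orb(x)$ be the closure of $\{e^vx:v\in\A\}$. Note that $\Orb(x')\subset\Orb(x)$ for $x'\in\Orb(x)$. We have to show that $\A x\subset\Orb(x)$.

If $f$ is meromorphic, $\phi x$ depends only on a finite jet of $\phi$ at the poles of $f$ in $D$. By density, every $x\in\X$ therefore has the following property:
\begin{equation}
\label{eq:cont}
\begin{array}{c}
\text{if a bounded sequence $\phi_j\in\A$ converges pointwise in $D$, then}\\
\text{$\phi_jx$ converges in norm, to a limit that depends only on $\lim\phi_j$.}
\end{array}
\end{equation}

\emph{Step 1: $D=\D$.} Using dilations and \eqref{eq:cont}, we make $\X$ a Banach module over $H^\infty$. Then \eqref{eq:cont} holds for sequences in $H^\infty$, and $\Orb(x)$ is invariant under $e^v$ for $v\in H^\infty$. The dual of $\X$ is the separable space $(H^1)^n$, with the pairing $\langle K,x\rangle=\int_\T K\cdot f\,dz$. The annihilator of $\A x$ is
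\[
N(x):=\{K\in(H^1)^n:~K\cdot f\in H^1\}.
\]
Let $s(x)\leq n$ be the largest number of elements of $N(x)$ that are independent over the meromorphic functions in $\D$. We use downward induction on $s=s(x)$. Thus we assume the claim for all $x'$ with $s(x')>s$, which is no assumption if $s=n$.

Choose independent $K_1,\ldots,K_s\in N(x)$. After multiplication by outer functions they are bounded. Let $\widetilde N$ consist of all $K\in(H^1)^n$ that depend linearly on them over the meromorphic functions. Let $\theta_0$ be a non-zero $s\times s$ minor of $(K_1,\ldots,K_s)$, with $\theta_0=1$ if $s=0$, and let $\theta$ be $z$ times the inner factor of $\theta_0$. For $K\in\widetilde N$, Cramer's rule gives $\theta_0K=\sum c_iK_i$ with $c_i\in H^1$. Hence $\theta_0K\cdot f\in H^1$, and $\theta K\cdot f\in H^1$ by Smirnov's theorem. That is,
\begin{equation}
\label{eq:sat}
\theta\widetilde N\subset N(x)\subset\widetilde N.
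\end{equation}
It follows that the submodule $\X_1:=\overline{\theta\A x}$ has annihilator $\widetilde N$. Put
\[
Z:=\Orb(x)\cap(x+\X_1).
\]
We claim that
\begin{equation}
\label{eq:bd}
\A x'\subset\Orb(x)\quad\text{for every boundary point $x'$ of $Z$ in $x+\X_1$.}
\end{equation}

We use the following theorem of Mordukhovich and Shao \cite{MS}. Let $Z$ be a closed subset of an Asplund space, for example of a Banach space with separable dual. Then the boundary points $x'$ of $Z$ that admit a non-zero functional $K$ with
\[
\re\langle K,u-x'\rangle\leq o(\|u-x'\|)\quad\text{as}\quad Z\ni u\to x'
\]
are dense in the boundary of $Z$.

We apply it in $x+\X_1$. Since $\Orb(x)$ is closed, it is enough to prove \eqref{eq:bd} for such points $x'$. The functional is represented by some $K\in(H^1)^n\setminus\widetilde N$. For $v\in\A$ and $t\in\C$ we have $e^{t\theta v}x'\in Z$, because $\theta\Orb(x)\subset\X_1$. Differentiating at $t=0$ gives $\langle K,\theta vx'\rangle=0$. So $N(x')$ contains $\theta K\notin\widetilde N$. It also contains $N(x)$, since $x'\in\overline{\A x}$. Hence $s(x')>s$, and the induction hypothesis gives $\A x'\subset\Orb(x')\subset\Orb(x)$. This proves \eqref{eq:bd}.

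Next we show that $(1+\theta p)x\in\Orb(x)$ for all $p\in H^\infty$. If not, some $x'=(1+t\theta p)x$ with $0\leq t<1$ is a boundary point of $Z$. Let $K\in N(x')$. Then $(1+t\theta p)K\in N(x)$, and $1+t\theta p\not\equiv0$ because $\theta(0)=0$. Thus $K\in\widetilde N$, and \eqref{eq:sat} shows that $K=(1+t\theta p)K-tp\theta K\in N(x)$. By the Hahn--Banach theorem, $\overline{\A x}\subset\overline{\A x'}$. Now \eqref{eq:bd} gives $(1+\theta p)x\in\Orb(x)$, a contradiction.

We conclude that $\Sigma x\subset\Orb(x)$, where
\[
\Sigma:=\{e^v(1+\theta p):~v,p\in H^\infty\}=\exp H^\infty+\theta H^\infty.
\]
Let $\Sigma'$ be the set of pointwise limits of bounded sequences in $\Sigma$. It is closed under multiplication, and $\Sigma'x\subset\Orb(x)$ by \eqref{eq:cont}. For $a$ in the connected set $\{a\in\D:\theta(a)\neq0\}$, put
\[
b_a:=\frac{z-a}{1-\bar az},\qquad c_a:=\frac{1-\theta/\theta(a)}{b_a}\in H^\infty.
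\]
The classes of $b_a$ and $c_a$ are inverse to each other in the commutative Banach algebra $H^\infty/\theta H^\infty$, and $b_a$ depends continuously on $a$. So the class of $b_ac_{a'}$ lies in the principal component of the group of invertible elements. It is therefore an exponential, which means that $b_ac_{a'}\in\Sigma$.

Let $a'$ tend radially to a point $\zeta\in\T$ at which $\theta$ has a unimodular limit $\theta(\zeta)$. Then the functions $b_a\big(c_{a'}-\bar\zeta\theta/\theta(\zeta)\big)\in\Sigma$ stay bounded and tend pointwise to $-\bar\zeta b_a$. Consequently $z-a\in\Sigma'$. Since $\Sigma'$ also contains $\exp H^\infty$, it contains every polynomial without zeros in $\T\cup\{a\in\D:\theta(a)=0\}$. These polynomials are dense in $\A$, and the induction is complete.

\emph{Step 2: general $D$.} Let $\pi$ be non-constant, holomorphic on $\overline D$ and unimodular on $T$. It has no critical points on $T$, and it maps a neighborhood of $\overline D$ properly onto a disk, with some degree $d$. The direct image of the structure sheaf is locally free, hence free, over this disk. A basis $e_1,\ldots,e_d$ gives a map
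\begin{equation}
\label{eq:push}
(u_1,\ldots,u_d)\mapsto\sum e_i\,(u_i\circ\pi)
\end{equation}
that is an isomorphism of $C(\T)^d$, $L^\infty(\T)^d$ and $\A(\D)^d$ onto $C(T)$, $L^\infty(T)$ and $\A(D)$, respectively. It turns multiplication by $z$ into multiplication by $\pi$. Step 1, with $nd$ in place of $n$, yields $\pi x\in\Orb(x)$.

By \eqref{eq:cont}, it remains to see that every $\phi\in\A$ with $\|\phi\|<1$ is a pointwise limit of such functions $\pi$. This is classical, cf.\ \cite{Ah,He}, and we recall the argument. The real part of $u=(1+\phi)/(1-\phi)$ is the Poisson integral of a positive measure $\nu$ on $T$. The vanishing of the conjugate periods means that $\nu$ annihilates finitely many continuous functions. By Carath\'eodory's convexity theorem, $\nu$ is a weak$^*$ limit of finitely supported positive measures $\nu_j$ that annihilate the same functions. Their Poisson integrals are the real parts of holomorphic functions $u_j\to u$. By reflection, $u_j$ is meromorphic on $\overline D$, and it is purely imaginary on $T$ away from its poles. Take $\pi_j=(u_j-1)/(u_j+1)$.

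\emph{Step 3: matrices.} Let $\mathcal C$ be the closure of $\{FG+H:G\in GL_n(\A),~H\in M_n(\A)\}$. The matrices $B\in M_n(\A)$ with $\mathcal CB\subset\mathcal C$ form a closed semigroup that contains $GL_n(\A)$. It contains the diagonal matrices as well, by the first assertion applied to one column at a time. By the Smith normal form it contains $M_n(\Ra)$, so it is all of $M_n(\A)$. Hence $\mathcal C=\La(F)$.
\end{proof}

The next lemma contains the necessity part of Theorem~\ref{thm:main}. We abbreviate $Q_F$ to $Q$.

\begin{lemma}
\label{lem:nec}
The matrix $Y$ has rank $\rho$ at every point of $T$, and $[YF,Y]$ has rank $\rho$ at every point of $D$. If $\Phi$ is Fredholm and $Y\Phi$ has entries in $H^\infty(D)$, then the formulas $(Y\Phi)x_+$ in $D$ and $Yx_-$ in $D'$ define a morphism $\beta_\Phi:E_\Phi\to Q$ that is onto at every point outside $D$.
\end{lemma}
\begin{proof}
Let $v\neq0$ be a constant row. Suppose that $vY(p)=0$ for some $p\in T$, or that $v[YF,Y](p)=0$ for some $p\in D$. In both cases $vY/\delta_p\in\Rel(F)$; in the first case we use Smirnov's theorem. This is impossible, since the rows of $Y$ are a basis and $v/\delta_p\notin\Ra^{1\times\rho}$.

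The two formulas for $\beta_\Phi$ agree on $T$, so they define a morphism. It is onto in $D'$ by the definition of $Q$. Near $T$ it is given by the holomorphic matrix $Y\Phi_-\diag(z^{\kappa_j})$. If $v$ annihilated this matrix at $p\in T$, then $vY/\delta_p$ would be square integrable near $p$, because $\Phi_-^{-1}$ is. This contradicts $vY(p)\neq0$.
\end{proof}

Call a bundle $S$ \emph{$N$-positive} if it has no non-zero morphism into a line bundle of degree less than $N$. We shall use the following standard observation twice. Given exact sequences $0\to E'\to E\to E''\to0$ and $0\to S'\to S\to S''\to0$,
\begin{equation}
\label{eq:glue}
\begin{array}{c}
\text{if $\Ext^1(E'',S')=0$, then any two morphisms $E'\to S'$ and}\\
\text{$E''\to S''$ are induced by a single morphism $E\to S$.}
\end{array}
\end{equation}
Indeed, the obstruction is the difference of the images of the two extension classes in $\Ext^1(E'',S')$.

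\begin{lemma}
\label{lem:pos}
For every bundle $E$ there is $N$ such that each $N$-positive bundle $S$ has the following two properties. First, $\Ext^1(E,S)=0$. Second, if $S$ and $E$ have the same rank, there is a morphism $E\to S$ that is invertible at every point outside $D$.
\end{lemma}
\begin{proof}
By Serre duality, $\Ext^1(E,S)$ is dual to $\Hom(S,E\otimes\Omega)$. Filter $E\otimes\Omega$ by subbundles whose successive quotients are line bundles. The latter space vanishes as soon as $N$ exceeds the degrees of these line bundles.

We prove the second property by induction on the rank. In rank one we have $\deg S\geq N$, and we apply (A) to $E^*\otimes S$ with $U=D$. In higher rank, fix a line subbundle $L\subset E$ and a point $p\in X$. For $k=N-2g+1$, the space $\mathrm H^1(X,S(-kp))$ is dual to $\Hom(S,\Omega(kp))=0$. So $\chi(S(-kp))\geq0$, and therefore $\chi(S(-(k-1)p))>0$. A section of $S(-(k-1)p)$ generates a line subbundle $M\subset S$ of degree at least $N-2g$. The bundle $M$ is $(N-2g)$-positive and $S/M$ is $N$-positive. For large $N$ we thus have morphisms $L\to M$ and $E/L\to S/M$ that are invertible outside $D$, and $\Ext^1(E/L,M)=0$. Now apply \eqref{eq:glue}.
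\end{proof}

The perturbation argument in the next proof is modeled on the one behind the Gohberg--Krein--Bojarski theorem on stable partial indices, see \cite{LS}.

\begin{lemma}
\label{lem:theta}
Let $\M\subset C(T)^r$, $r\geq1$, be an $\A$-module that contains $\A^r$. Assume that no non-zero $y\in\Ra^{1\times r}$ satisfies $y\M\subset\A$. Then, for every effective divisor $P$ in $D'$, there is an invertible $r\times r$ matrix $\Theta$ with columns in $\M$ such that $\Hom(E_\Theta,\Oo(P))=0$. This equality persists under uniformly small continuous perturbations of $\Theta$.
\end{lemma}
\begin{proof}
Fix $k>r(\deg P+1)$ and $\delta=\delta_p$ with $p\in D$. We first find $\psi\in\M$ whose first component satisfies $\re(\delta^k\psi_1)>0$ on $T$. If there is none, the Hahn--Banach theorem gives a non-zero positive measure $\nu$ with $\int\delta^k\psi_1\,d\nu=0$ for all $\psi\in\M$. By (B), $\delta^k\nu=K\omega$ with $K\in H^1(D)$, and $K\psi_1\in H^1(D)$ for all $\psi\in\M$. The form $\delta^{-k}K\omega$ is real along $T$, so $K$ is holomorphic on $\overline D$ by reflection. Hence $K$ is a non-zero $c\in\Ra$ times an invertible element of $\A$. The row $(c,0,\ldots,0)$ then violates the assumption.

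Replace the first column of the identity matrix by $\psi$. This gives an invertible matrix $\Theta$ with columns in $\M$ and $\w_T(\Theta)=-k$. Among all such matrices, choose one for which $\dim\Hom(E_\Theta,\Oo(P))$ is least. This space is the kernel of the operator
\[
\mathcal T_\Theta(y_+,y_-):=y_-\Theta-y_+.
\]
Here $y_+$ is a row of class $H^2$ in $D$, and $y_-$ is a meromorphic row in $D'$, of class $H^2$ near $T$, with poles bounded by $P$. By (C), $\mathcal T_\Theta$ is Fredholm. Thus its injectivity is an open condition, and we only need to prove that it is injective.

Let $(y_+,y_-)\in\ker\mathcal T_\Theta$ and let $\Theta'$ have columns in $\M$. For small $t$, the operators $\mathcal T_{\Theta+t\Theta'}$ are uniformly bounded below on a fixed complement of $\ker\mathcal T_\Theta$. By minimality, their kernels are graphs over all of $\ker\mathcal T_\Theta$. So $\ker\mathcal T_{\Theta+t\Theta'}$ contains an element $(y_+,y_-)+O(t)$. Dividing the resulting equation by $t$ and letting $t\to0$, we see that $y_-\Theta'$ lies in the closed range of $\mathcal T_\Theta$.

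Since $\chi(E_\Theta\otimes\Omega(-P))=k+r(g-1-\deg P)>0$, this bundle has a non-zero section $x\omega$. Here $x=(x_+,x_-)$ is a meromorphic section of $E_\Theta$ that is holomorphic on $\overline D$. By Cauchy's theorem, the functional $u\mapsto\int_Tux_+\omega$ vanishes on the range of $\mathcal T_\Theta$. Hence $\int_Ty_-\Theta'x_+\omega=0$. Let $\Theta'$ have a single non-zero column $\phi\psi$, with $\phi\in\A$ and $\psi\in\M$. We get from (B) that the entries of $(y_-\psi)x_+$ belong to $H^{3/2}(D)$.

Write $x=\sigma c$, where $\sigma$ is a frame of $E_\Theta$ and $0\neq c\in\Ra^r$. Multiplying by $\sigma_+^{-1}$, we find that $(y_-\psi)c$ has entries in $H^1(D)$. Choose $l$ with $c_l\neq0$ and put $y=c_ly_-$. Taking constant vectors $\psi$ shows that $y$ extends holomorphically to $D$. As $y$ is meromorphic in $D'$, it belongs to $\Ra^{1\times r}$. Moreover, $y\M\subset\A$. Therefore $y=0$, and so $y_-=0$ and $y_+=0$.
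\end{proof}

\begin{lemma}
\label{lem:top}
Let $F$ be continuous and let $N$ be a positive integer. There is an invertible $\Psi_0\in\La(F)$ such that $\Rel(\Psi_0)=\Rel(F)$ and $\beta_{\Psi_0}:E_{\Psi_0}\to Q$ is onto with an $N$-positive kernel.
\end{lemma}
\begin{proof}
Put $r=n-\rho$. Since $\Ra$ is a principal ideal domain, $Y=[\Delta,0]V$ with $V\in GL_n(\Ra)$ and $\Delta\in M_\rho(\Ra)$. By Lemma~\ref{lem:nec}, $\Delta$ is invertible on $T$. Let $P_0$ be an effective divisor in $D'$ that bounds the poles of $V^{-1}$, and let $P$ be an effective divisor in $D'$ of degree at least $N+\deg P_0+g$. Set
\[
\M:=\left\{\psi\in C(T)^r:~V^{-1}\binom0\psi\in F\A^n+\A^n\right\}.
\]
This is an $\A$-module containing $\A^r$. Write $VF=\binom{F_1}{F_2}$ and $d=\det\Delta$. Since $\Delta F_1=YF$, the entries of $dF_1$ are in $\A$. Hence the columns of $dF_2$ belong to $\M$. If $y\in\Ra^{1\times r}$ and $y\M\subset\A$, then $(0,dy)V$ is a relation of $F$. It is thus a combination of the rows of $[\Delta,0]V$, which forces $y=0$. So Lemma~\ref{lem:theta} provides a matrix $\Theta$. (If $r=0$, the blocks that involve $\Theta$ are absent.)

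By Lemma~\ref{lem:nec} and (B), the $\rho\times\rho$ minors of $[YF,Y]$ generate the unit ideal of $\A$. So this matrix has a right inverse over $\A$. In other words, there is an $n\times\rho$ matrix $\Xi$ with columns in $F\A^n+\A^n$ such that $Y\Xi=I$. The matrix $\Psi_1:=\big[\Xi,V^{-1}\binom0\Theta\big]$ belongs to $\La(F)$ and satisfies
\begin{equation}
\label{eq:block}
Y\Psi_1=[I,0],\qquad V\Psi_1=\begin{pmatrix}\Delta^{-1}&0\\ *&\Theta\end{pmatrix}.
\end{equation}
By Proposition~\ref{prop:approx}, there is $\Psi_2=FG+H$ close to $\Psi_1$ with $G\in GL_n(\A)$ and $H\in M_n(\A)$. Then $Y\Psi_2=[B_1,B_2]$ has entries in $\A$ and is close to $[I,0]$. Put
\[
\Psi_0:=\Psi_2\begin{pmatrix}B_1&B_2\\0&I\end{pmatrix}^{-1}.
\]
Then $\Psi_0\in\La(F)$ and $\Rel(\Psi_0)=\Rel(F)$. Moreover, \eqref{eq:block} holds for $\Psi_0$ with a matrix $\Theta_0$ close to $\Theta$. In particular $\Psi_0$ is invertible, $\beta_{\Psi_0}$ is onto, and $\Hom(E_{\Theta_0},\Oo(P))=0$.

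Let $S=\ker\beta_{\Psi_0}$, a bundle of rank $r$. The formula
\[
(\xi_+,\xi_-)\mapsto\left(\binom0{\xi_+},V^{-1}\binom0{\xi_-}\right)
\]
defines a generically invertible morphism $E_{\Theta_0}(-P_0)\to S$. Therefore a non-zero morphism from $S$ to a line bundle $L$ with $\deg L<N$ would give a non-zero morphism $E_{\Theta_0}\to L(P_0)$. By the Riemann--Roch theorem, $L(P_0)$ has a non-zero morphism into $\Oo(P)$. The composition would be a non-zero element of $\Hom(E_{\Theta_0},\Oo(P))$. So $S$ is $N$-positive.
\end{proof}

We now show that a small error can be corrected, provided that it preserves the relations.

\begin{lemma}
\label{lem:stab}
Let $\Psi\in M_n(C(T))$ be invertible, let $\Po$ be a dense subspace of $M_n(\A)$, and let
\[
\mathcal K:=\{\Psi'\in M_n(L^\infty(T)):~\Rel(\Psi')\supset\Rel(\Psi)\}.
\]
For every $\Psi'\in\mathcal K$ sufficiently close to $\Psi$ there is $H\in\Po$ such that $\Psi'+H$ is Fredholm and $E_{\Psi'+H}\cong E_\Psi$.
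\end{lemma}
\begin{proof}
The set $\mathcal K$ is a closed subspace that contains $M_n(\A)$. Consider the operator
\[
\mathcal T:M_n(H^4(D))\oplus M_n(H^4(D'))\to M_n(L^4(T)),\qquad \mathcal T(U_+,U_-)=\Psi U_+-U_-\Psi.
\]
It is Fredholm by (C), applied to the symbol $U\mapsto\Psi U\Psi^{-1}$. Hence the space $\mathcal Y:=\operatorname{Ran}\mathcal T+M_n(\A)$ is closed, and $\mathcal Y=\operatorname{Ran}\mathcal T+\Po_0$ for some finite-dimensional $\Po_0\subset\Po$. The main point is that
\begin{equation}
\label{eq:range}
\Psi'U_+-U_-\Psi\in\mathcal Y\quad\text{for all $\Psi'\in\mathcal K$ and all $U_+,U_-$.}
\end{equation}

To prove this, let $Z\in M_n(L^{4/3}(T))$ annihilate $\mathcal Y$ under the pairing $\int_T\tr(Z\,\cdot)\,\omega$. By (B), $Z$ and $Z\Psi$ have entries in $H^{4/3}(D)$, while $\Psi Z\omega$ extends holomorphically to $D'$. So the columns of $(Z,\Psi Z)$ are meromorphic sections of $E_\Psi$ that are holomorphic on $\overline D$. Thus $Z=\sigma_+W$, where $\sigma$ is a frame of $E_\Psi$ and $W\in M_n(\Ra)$.

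The bounded matrix $W\Psi=\sigma_+^{-1}Z\Psi$ has entries in $H^1(D)$. Hence the rows of $W$ are relations of $\Psi$, and so of $\Psi'$. It follows that $Z\Psi'=\sigma_+W\Psi'$ has entries in $H^2(D)$, and $Z$ annihilates $\Psi'U_+$. It also annihilates $U_-\Psi\in\operatorname{Ran}\mathcal T$. This proves \eqref{eq:range}.

By \eqref{eq:range}, the polynomial map
\[
(\Psi';H,U_+,U_-)\mapsto(\Psi'+H)U_+-U_-\Psi,\qquad \Psi'\in\mathcal K,\quad H\in\Po_0,
\]
takes its values in the Banach space $\mathcal Y$. It vanishes at $(\Psi;0,I,I)$. Its derivative there with respect to $(H,U_+,U_-)$ is onto $\mathcal Y$ and has a finite-dimensional kernel. By the implicit function theorem, for $\Psi'$ near $\Psi$ there is $(H,U_+,U_-)$ near $(0,I,I)$ with $(\Psi'+H)U_+=U_-\Psi$.

The function $\Psi'+H$ is close to $\Psi$, so it is Fredholm and $\w_T(\Psi'+H)=\w_T(\Psi)$. The map $(x_+,x_-)\mapsto(U_+x_+,U_-x_-)$ is a morphism $E_\Psi\to E_{\Psi'+H}$. It is generically invertible, because $U_+$ is close to $I$ at a fixed point of $D$. The two bundles have equal degrees, so it is an isomorphism.
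\end{proof}

\begin{lemma}
\label{lem:wolff}
For every $F\in M_n(L^\infty(T))$ there are $w\in H^\infty(D)$, with $\re w>0$ in $D$, and $F_0\in M_n(C(T))$ such that $wF-F_0\in M_n(H^\infty(D))$. Moreover, $\Rel(F_0)=\Rel(F)$.
\end{lemma}
\begin{proof}
By \eqref{eq:push}, the first assertion reduces to finding, for finitely many $f_i\in L^\infty(\T)$, one such function $w$ on $\D$ with all $wf_i\in H^\infty+C$. Let $QC$ be the largest $C^*$-subalgebra of the closed algebra $H^\infty+C$. Wolff \cite{Wo} proved that for each $f\in L^\infty(\T)$ there is an outer function $q\in QC\cap H^\infty$ with $qf\in QC$. Taking a product, we get one such $q$ for all the $f_i$, and we normalize it by $\|q\|\leq1$. Put $w=1/(1-\log q)$.

Let $\eta:\C\to[0,1]$ be continuous, equal to $0$ near the origin and to $1$ for $|z|\geq\epsilon$. Then $\eta(q)f_i=(\eta(q)/q)\,qf_i\in QC$, and hence $w\eta(q)f_i\in H^\infty+C$. This function differs from $wf_i$ by at most $\|f_i\|/(1+\log(1/\epsilon))$. Letting $\epsilon\to0$ gives $wf_i\in H^\infty+C$.

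Clearly $\Rel(F)\subset\Rel(wF)=\Rel(F_0)$. The reverse inclusion holds because $w/(w+\epsilon)\to1$ boundedly a.e.\ on $T$, while $1/(w+\epsilon)\in H^\infty(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i) and put $\Phi=F+H$. The matrix $[Y\Phi,Y]$ has the same rank as $[YF,Y]$ at each point of $D$. So (ii) holds with $\beta=\beta_\Phi$ by Lemma~\ref{lem:nec}.

Assume (ii), and suppose first that $F$ is continuous. The sheaves $E':=\ker\beta$ and $E'':=\beta(E)\subset Q$ are bundles of ranks $n-\rho$ and $\rho$. Choose $N$ so large that Lemma~\ref{lem:pos} applies to both. Let $\Psi_0$ be given by Lemma~\ref{lem:top}, and let $S=\ker\beta_{\Psi_0}$. Then $\Ext^1(E'',S)=0$, and there is a morphism $E'\to S$ that is invertible outside $D$. The inclusion $E''\to Q$ is invertible outside $D$ as well. By \eqref{eq:glue}, there is a morphism
\[
\gamma:E\to E_{\Psi_0},\qquad \beta_{\Psi_0}\gamma=\beta,
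\]
that is invertible except at finitely many points, all of them in $D$.

Over $D$ we have $E_{\Psi_0}=\Oo^n$. Let $\mathcal G$ be the subsheaf of $\Oo^n$ that equals $\gamma(E)$ over $D$ and $\Oo^n$ near $\overline{D'}$. A frame of $\mathcal G$ is a matrix $G\in M_n(\Ra)$ that is invertible on $T$. Put $\Psi:=\Psi_0G\in\La(F)$. The map $(x_+,x_-)\mapsto(Gx_+,x_-)$ is an isomorphism of $E_\Psi$ onto $\gamma(E)$. Thus $E_\Psi\cong E$ and $\beta_\Psi(E_\Psi)=\beta(E)$. By (ii), the matrix $[Y\Psi,Y]$ has rank $\rho$ at every point of $D$.

We claim that $\Rel(\Psi)=\Rel(F)$. Every relation of $F$ is a relation of each element of $\La(F)$. Conversely, let $y\in\Rel(\Psi)$. Then $(\det G)y\in\Rel(\Psi_0)=\Rel(F)$, so $y=cY$ for a row $c$ of meromorphic functions on $X$. Both $cY$ and $cY\Psi$ are holomorphic in $D$, so $c$ has no poles in $D$. It has none on $T$ either, since $Y$ has rank $\rho$ there. Hence $y\in\Rel(F)$.

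By Proposition~\ref{prop:approx}, there are matrices $\Psi'=FG_1+H_1$, with $G_1\in GL_n(\A)$ and $H_1\in M_n(\A)$, arbitrarily close to $\Psi$. They have the same relations as $\Psi$. Lemma~\ref{lem:stab} gives $H_2\in M_n(\A)$ with $E_{\Psi'+H_2}\cong E$. Therefore
\[
E_{F+H}\cong E,\qquad H:=(H_1+H_2)G_1^{-1}\in M_n(\A).
\]
To move $H$ into a dense subspace $\Po$, approximate it by $H'\in\Po$ and apply Lemma~\ref{lem:stab} to $F+H$ and $F+H'$.

Finally, let $F$ be bounded, and take $w$ and $F_0$ from Lemma~\ref{lem:wolff}. Condition (ii) depends only on the relations, so it holds for $F_0$. Hence there is an invertible $\Psi\in F_0+M_n(\A)$ with $E_\Psi\cong E$, and $\Rel(\Psi)=\Rel(F)$. For small $\epsilon>0$, Lemma~\ref{lem:stab} applies to $\Psi'=\Psi+\epsilon F$. It produces a Fredholm function
\[
\Phi\in(w+\epsilon)F+M_n(H^\infty(D))
\]
with $E_\Phi\cong E$. Since $w+\epsilon$ is invertible in $H^\infty(D)$, the function $\Phi/(w+\epsilon)$ satisfies (i) by (C).
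\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wind}]
Recall that $\deg E_{F+H}=-\w_T(F+H)$. If $\rho<n$, then $F$ does not extend meromorphically. In this case (ii) holds for $E=Q\oplus E'$ with any bundle $E'$ of rank $n-\rho$, so every degree occurs.

If $\rho=n$, then $F=Y^{-1}(YF)$ extends meromorphically, and this factorization is coprime by Lemma~\ref{lem:nec}. So $m(F)$ is the number of zeros of $\det Y$ in $D$. This number equals $\deg Q$, since $\iota$ is invertible outside $D$. Every $E$ that satisfies (ii) is isomorphic to a subsheaf of $Q$, whence $\deg E\leq m(F)$. All degrees up to $m(F)$ are realized by the subsheaves that differ from $Q$ only at a point of $D$ where $\det Y\neq0$, and these satisfy (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Let $X$ be the Riemann sphere and $D=\D$. By Grothendieck's theorem, $Q\cong\bigoplus_{j\leq\rho}\Oo(m_j)$ with $m_1\leq\cdots\leq m_\rho$. A morphism $Q\to\Oo(k\cdot\infty)$ is a row $c\in\Ra^{1\times\rho}$ such that $cY$ is a polynomial of degree at most $k$. In other words, it is a polynomial relation of $F$ of degree at most $k$. The largest number of generically independent such morphisms is $\#\{j:m_j\leq k\}$. Hence $m_j=\mu_j(F)$ for $j\leq\rho$, and $\mu_j(F)=\infty$ for $j>\rho$.

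It remains to show that $E=\bigoplus\Oo(-\kappa_i)$ satisfies (ii) if and only if \eqref{eq:ineq} holds. Suppose that $\beta$ exists, and let $j\leq\rho$. Its composition with the projection onto $\Oo(m_1)\oplus\cdots\oplus\Oo(m_j)$ is generically onto. This composition vanishes on every summand $\Oo(-\kappa_i)$ with $-\kappa_i>m_j$. So at least $j$ of the $\kappa_i$ satisfy $\kappa_i\geq-m_j$, which is \eqref{eq:ineq}.

Conversely, assume \eqref{eq:ineq}, and choose $a\in\D$ at which $Y$ has rank $\rho$. For $j\leq\rho$, map $\Oo(-\kappa_j)$ into $\Oo(m_j)$ by a section of $\Oo(m_j+\kappa_j)$ that vanishes nowhere except possibly at $a$. Map the remaining summands to zero. The resulting $\beta$ is onto away from $a$, and $\iota$ is onto at $a$. Thus (ii) holds. The last assertion follows because matrix polynomials are dense in $M_n(\A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} L.~V. Ahlfors, Open Riemann surfaces and extremal problems on compact subregions, \emph{Comment. Math. Helv.} 24 (1950), 100--134.

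\bibitem{AP} R.~B. Alexeev and V.~V. Peller, Unitary interpolants and factorization indices of matrix functions, \emph{J. Funct. Anal.} 179 (2001), 43--65.

\bibitem{Bi} E. Bishop, Subalgebras of functions on a Riemann surface, \emph{Pacific J. Math.} 8 (1958), 29--50.

\bibitem{DG} H. Dym and I. Gohberg, Unitary interpolants, factorization indices and infinite Hankel block matrices, \emph{J. Funct. Anal.} 54 (1983), 229--289.

\bibitem{G04} J. Globevnik, The argument principle and holomorphic extendibility, \emph{J. Anal. Math.} 94 (2004), 385--395.

\bibitem{G05} J. Globevnik, Holomorphic extendibility and the argument principle, \emph{Contemp. Math.} 382 (2005), 171--175.

\bibitem{G06} J. Globevnik, The argument principle and holomorphic extendibility to finite Riemann surfaces, \emph{Math. Z.} 253 (2006), 219--225.

\bibitem{G08} J. Globevnik, Meromorphic extendibility and the argument principle, \emph{Publ. Mat.} 52 (2008), 171--188.

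\bibitem{G09} J. Globevnik, On meromorphic extendibility, \emph{J. Math. Anal. Appl.} 351 (2009), 285--290.

\bibitem{He} M. Heins, A lemma on positive harmonic functions, \emph{Ann. of Math.} 52 (1950), 568--573.

\bibitem{Kh05} D. Khavinson, A note on a theorem of J. Globevnik, \emph{Contemp. Math.} 382 (2005), 227--228.

\bibitem{LS} G.~S. Litvinchuk and I.~M. Spitkovskii, \emph{Factorization of Measurable Matrix Functions}, Birkh\"auser, Basel, 1987.

\bibitem{MH} C. Martin and R. Hermann, Applications of algebraic geometry to systems theory: the McMillan degree and Kronecker indices of transfer functions as topological and holomorphic system invariants, \emph{SIAM J. Control Optim.} 16 (1978), 743--755.

\bibitem{MS} B.~S. Mordukhovich and Y. Shao, Extremal characterizations of Asplund spaces, \emph{Proc. Amer. Math. Soc.} 124 (1996), 197--205.

\bibitem{RY} M. Raghupathi and M.~L. Yattselev, Meromorphic extendibility and rigidity of interpolation, \emph{J. Math. Anal. Appl.} 377 (2011), 828--833.

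\bibitem{Ro} H.~L. Royden, The boundary values of analytic and harmonic functions, \emph{Math. Z.} 78 (1962), 1--24.

\bibitem{Wo} T.~H. Wolff, Two algebras of bounded functions, \emph{Duke Math. J.} 49 (1982), 321--328.

\end{thebibliography}

\end{document}
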